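# A determinant criterion for the collapse of the bootstrap particle filter

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine when the largest importance weight $w_{(n)}$ of the bootstrap particle filter converges to one. The observations are linear with Gaussian noise, the prior is any log-concave distribution, and nothing is assumed about the dimension or the spectrum. Let $\Sigma$ be the prior covariance of the noise-normalized signal, let $n$ be the ensemble size, and define $\theta$ by $\det(I+\theta\Sigma)=n^2$. We prove that $c\min(\theta,1)\le E(1-w_{(n)})\le C\sqrt\theta$ with universal constants, and that both bounds are of optimal order. Hence the weights collapse if and only if $\theta\to0$. When the effective dimension diverges, the ranked weights are asymptotically Poisson–Dirichlet. For Gaussian priors we compute the index of this law and the exact rate of collapse. This extends the rate of Bickel, Li and Bengtsson (2008) and removes the logarithmic factor from their hypothesis.

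*Keywords and phrases:* importance sampling, log-concave measure, particle filter, Poisson–Dirichlet distribution, slicing theorem, weight collapse.

## Contents

1. Introduction
2. Model setting
3. Log-concave case
4. Gaussian case

Appendix

References

## 1. Introduction

A particle filter represents the distribution of an unobserved state by a random ensemble, and assimilates data by weighting each member with its likelihood [13]. In large systems a single member often receives nearly all of the weight. The ensemble size at which this collapse stops is therefore a basic constraint on the method.

The problem was analyzed by Bengtsson, Bickel and Li [3] and by Bickel, Li and Bengtsson [4]. For a Gaussian prior in dimension $d$, with eigenvalues bounded above and below, [4] proves collapse when $(\log n\log d)/d\to0$ and finds its rate. That paper also treats bounded spectra with divergent trace, and proposes the trace as the effective dimension. These conditions are sufficient but not necessary. The analysis was applied to geophysical filters in [21] and to the optimal proposal in [22].

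Later work has mainly concerned the accuracy of importance sampling. Agapiou et al. [1] and Sanz-Alonso and Wang [20] relate the required sample size to the $\chi^2$-divergence between posterior and prior. Chatterjee and Diaconis [8] show that it is roughly the exponential of the Kullback–Leibler divergence, when the log-weight is concentrated under the target. An inaccurate sample need not have collapsed, however, so these results do not locate the threshold for $w_{(n)}\to1$. Finer information comes from the random energy model [10] and the theory of sums of random exponentials [2]. When the log-weight is a sum of $d$ i.i.d. terms and $\log n$ is proportional to $d$, the sum of the weights has stable limits [9, 14]. The same condensation has been studied for kernel density estimators in [5].

Here we give a necessary and sufficient condition for collapse, which follows from a two-sided bound valid for every $n$, $d$ and spectrum. The bound holds for every log-concave prior, so the coordinates need not be independent. It shows that whether collapse occurs depends on the prior only through its covariance. We also find the limit law of the weights whenever the effective dimension diverges and, for Gaussian priors, the exact rate. To our knowledge the criterion is new even in the Gaussian case. The proofs use convexity in place of Edgeworth expansions. Their one deep ingredient is the slicing theorem of Klartag and Lehec [15], which is not needed for Gaussian priors. As in [3, 4], we study a single update of an independent prior sample.

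Section 2 describes the filter and fixes notation. Section 3 states the results for log-concave priors, and Section 4 makes them explicit for Gaussian priors. The lemmas and the main proofs are collected in the Appendix.

## 2. Model setting

### 2.1. *The particle filter*

The filter alternates a forecast step, which moves the ensemble by the system dynamics, with an update step, which reweights it by Bayes' rule. We consider the update for the data model $Y=HX+\varepsilon$, where $\varepsilon$ is nondegenerate Gaussian noise independent of the state $X$.

The prior of $X$ is assumed to be log-concave, that is, to have a log-concave density on some affine subspace. Examples are Gaussian laws, Gaussian laws restricted to convex sets, uniform laws on convex bodies, and products of Laplace laws. The class is preserved by linear maps and convolution [19], and by the Bayes update. Thus, if the dynamics are linear and the initial law and the system noise are log-concave, every exact forecast distribution belongs to it.

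### 2.2. *Monte Carlo scheme*

After whitening the data, we may take $cov(\varepsilon)=I$ and replace $X$ by $HX$, which we assume is not constant. Center this vector and let $\Sigma$ be its covariance. Components of $Y$ orthogonal to the range of $\Sigma$ do not affect the weights and can be discarded. After a rotation we have

$$Y=X_0+\varepsilon\in\mathbb R^d,\qquad \varepsilon\sim N(0,I),\qquad \Sigma=diag(a_1,\dots,a_d),\qquad a_1\ge\dots\ge a_d>0 .$$

Here the true state $X_0$ has a law $\mu$ with a log-concave density and covariance $\Sigma$. In the notation of [4], $a_j=\lambda_j^2$ and $d=d'$.

Let $X_1,\dots,X_n$, $n\ge2$, be i.i.d. with law $\mu$, independent of $(X_0,\varepsilon)$. With $W_y(x)=\|x-y\|^2/2$, the weights are

$$w_i=\frac{e^{-W_Y(X_i)}}{\sum_{j=1}^n e^{-W_Y(X_j)}} .$$

We order them as $w_{(1)}\le\dots\le w_{(n)}$ and, following [4], write $w_{(n)}=1/(1+T)$. Limits are taken along arbitrary sequences of triples $(d,\mu,n)$. The letters $c$ and $C$ denote positive universal constants that may change from line to line.

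## 3. Log-concave case

For $t\ge0$, let

$$J(t)=\frac12\log\det(I+t\Sigma),\qquad V(t)=2tJ'(t)=\sum_{j=1}^d\frac{ta_j}{1+ta_j}.$$

The number $V(1)$ is the effective dimension used in [1]. Define $\theta>0$ by

$$J(\theta)=\log n,\qquad\text{that is,}\qquad \det(I+\theta\Sigma)=n^2. \tag{1}$$

Our main result is the following.

**Proposition 3.1.** *For every $d\ge1$, every log-concave prior and every $n\ge2$,*

$$c\min(\theta,1)\le E(1-w_{(n)})\le C\sqrt\theta .$$

We show in Section 4 that neither bound can be improved beyond its constant. The criterion for collapse is an immediate consequence.

**Proposition 3.2.** *For log-concave priors the following are equivalent:*

(i) $w_{(n)}\to1$ *in probability;*

(ii) $\theta\to0$;

(iii) $n/\sqrt{\det(I+t\Sigma)}\to0$ *for every fixed $t>0$.*

Indeed, Proposition 3.1 shows that (i) and (ii) are equivalent, and (iii) clearly implies (ii). For the converse, $\det(I+t\Sigma)-1$ is convex in $t\geq0$ and vanishes at $0$. Hence

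$$\det(I+t\Sigma)\ge\frac t\theta(n^2-1)\ge\frac{3n^2t}{4\theta},\qquad t\ge\theta. \tag{2}$$

Three special cases illustrate the criterion.

- If $a_1$ is bounded, then $J(t)\asymp t\,tr\,\Sigma$ for $t\le1$. Collapse occurs if and only if $\log n=o(tr\,\Sigma)$. This confirms the effective dimension proposed in [4] for bounded spectra.
- If all $a_j$ equal $a$, collapse occurs if and only if $n^{2/d}-1=o(a)$. For a single mode this reads $n=o(\sqrt a)$.
- If $a_j=Aj^{-p}$ with $p>1$ fixed, $A\to\infty$ and $d\ge A^{1/p}$, then $J(t)\asymp(tA)^{1/p}$ for $A^{-1}\le t\le1$. Collapse occurs if and only if $\log n=o(A^{1/p})$. The trace, which is of order $A$, gives the wrong threshold here.

Some condition on the prior is necessary. If $\mu$ has an atom of mass $1/2$ and $n=2$, the two particles coincide with probability at least $1/4$, however large $\Sigma$ is.

We next describe the weights whether or not they collapse. For $t\ge0$, let $\mu_{t,y}$ be the tempered posterior, $d\mu_{t,y}\propto e^{-tW_y}d\mu$, and put

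$$K_y(t)=D(\mu_{t,y}\,\|\,\mu),$$

where $D$ is the Kullback–Leibler divergence. The function $K_y$ increases continuously and strictly from $0$ to $\infty$ (see (3) and Lemma A.1). Define $\alpha=\alpha(Y)$ by

$$K_Y(\alpha)=\log n .$$

For i.i.d. summands, this is the equation that gives the stable index in [9, 14].

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit Poisson process on $(0,\infty)$. For $0<b<1$, the Poisson–Dirichlet law $PD(b)$ is the law of $(\Gamma_\ell^{-1/b}/\sum_k\Gamma_k^{-1/b})_{\ell\ge1}$; see [18]. Let $PD(0)$ and $PD(1)$ be the point masses at $(1,0,0,\dots)$ and $(0,0,\dots)$. Let $\rho$ be a metric for weak convergence of laws on $[0,1]^{\mathbb N}$ with the product topology.

**Proposition 3.3.** *Suppose that the priors are log-concave and $V(1)\to\infty$. Let $\mathcal L_Y$ be the conditional law of $(w_{(n)},\dots,w_{(1)},0,0,\dots)$ given $Y$. Then, for any choice of $n\ge2$,*

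$$\rho\big(\mathcal L_Y,\,PD(\min(\alpha,1))\big)\xrightarrow{P}0 .$$

Thus there are three regimes. One weight takes all the mass when $\alpha\to0$. Several weights remain of order one when $\alpha$ stays inside $(0,1)$. All weights vanish when $\min(\alpha,1)\to1$. For a general log-concave prior we do not have a formula for $\alpha$ in terms of $\Sigma$, nor do we determine where $E(1-w_{(n)})$ lies between the two bounds of Proposition 3.1. For Gaussian priors more can be said.

## 4. Gaussian case

Let $\mu=N(0,\Sigma)$. A direct calculation gives

$$\kappa(t):=EK_Y(t)=\frac12\sum_{j=1}^d\Big[\log(1+ta_j)-\frac{t(1-t)a_j}{(1+ta_j)^2}\Big].$$

Define the constants $\alpha_0$ and $N$ by

$$\kappa(\alpha_0)=\log n,\qquad N=\sum_{j=1}^d\frac{\alpha_0^2a_j(1+a_j)}{(1+\alpha_0a_j)^2}.$$

**Proposition 4.1.** *Let the priors be Gaussian.*

(i) *If $V(1)\to\infty$, then $\min(\alpha,1)-\min(\alpha_0,1)\to0$ in probability. Hence Proposition 3.3 holds with $\alpha_0$ in place of $\alpha$.*

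(ii) *If $N\to\infty$ and $\limsup\alpha_0<1$, then*

$$\frac{1-\alpha_0}{\alpha_0}\,E(T\mid Y)\xrightarrow{P}1 .$$

Part (ii) allows $\alpha_0\to0$ at any speed. It contains the rate of [4], where the analysis is also conditional on the data. As in [21], let $\tau^2=\sum_j(a_j+\frac32a_j^2)$, the mean conditional variance of the log-likelihood.

**Proposition 4.2.** *If the priors are Gaussian, $n\to\infty$ and $(1+a_1)\sqrt{\log n}/\tau\to0$, then*

$$\frac{\tau}{\sqrt{2\log n}}\,E(T\mid Y)\xrightarrow{P}1 .$$

For bounded spectra the last hypothesis is $\log n=o(tr\,\Sigma)$. The rate then holds, as $n\to\infty$, throughout the range in which collapse occurs, with no factor $\log d$.

The inequality $\log x\ge1-1/x$, applied to $x=(1+ta_j)/(1+t^2a_j)$, gives $J(t^2)\le\kappa(t)\le J(t)$ for $t\le1$. Therefore $\theta\le\alpha_0\le\sqrt\theta$ when $\theta\le1$, and $\alpha_0\ge1$ otherwise. For Gaussian priors with $V(1)\to\infty$, we conclude that

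$$w_{(n)}\xrightarrow{P}0\quad\text{if and only if}\quad\liminf\theta\ge1 .$$

For example, fix $a_j=a$ and let $\log n\sim\gamma d$ with $d\to\infty$. No $\gamma>0$ gives collapse, and $w_{(n)}\to0$ exactly when $\gamma\ge\frac12\log(1+a)$. In particular, avoiding collapse does not require the super-exponential growth suggested in [3, 4].

Finally, we verify that Proposition 3.1 is sharp. If $(P_\ell)$ has law $PD(b)$, then $E\sum_\ell P_\ell^2=1-b$ [18]. Since $P_1^2\le\sum_\ell P_\ell^2\le P_1$, we have $b/2\le E(1-P_1)\le b$. Fix $\theta_0\in(0,1)$, take $a_j=a$ and $n=\lceil e^{J(\theta_0)}\rceil$, and let $d\to\infty$. In both of the following cases $\theta\to\theta_0$.

- If $a\to\infty$, then $\alpha_0\to\theta_0$, and so $\lim E(1-w_{(n)})\le\theta_0$.
- If $a\to0$ and $ad\to\infty$, then $\alpha_0\to\sqrt{\theta_0}$, and so $\lim E(1-w_{(n)})\ge\sqrt{\theta_0}/2$.

## Appendix

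We use the following known results.

- **Prékopa's theorem** [19]. Marginals of a log-concave function are log-concave.
- **The slicing theorem** ([15], combined with [12]). There is a universal $L\ge1$ such that every log-concave density on $\mathbb R^k$ with covariance matrix $B$ is bounded by $L^k(\det B)^{-1/2}$.
- **The Brascamp–Lieb inequality** [7]. If $X$ has density proportional to $e^{-t\|x\|^2/2}$ times a log-concave function, then $var\,g(X)\le t^{-1}E\|\nabla g(X)\|^2$.
- **Talagrand's inequality** [23]. A law $\nu$ can be coupled with $N(0,I)$ with mean squared distance at most $2D(\nu\|N(0,I))$.
- **The Gibbs variational inequality.** $D(\nu\|\mu)\ge\int g\,d\nu-\log\int e^gd\mu$, with equality when $d\nu\propto e^gd\mu$.

Write $m$ and $\Omega$ for the mean and covariance of $\mu_{t,y}$, and $\sigma^2$ for the variance of $W_y$ under it. The symbols $var_t$ and $cov_t$ refer to $X\sim\mu_{t,y}$. These tilted measures are the ones used in stochastic localization [11].

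Let $\Lambda_y(t)=\log\int e^{-tW_y}d\mu$, so that $K_y(t)=t\Lambda_y'(t)-\Lambda_y(t)$. Differentiation under the integral gives

$$\partial_tK_y(t)=t\sigma^2,\qquad \nabla_yK_y(t)=-t^2cov_t(X,W_y),\qquad \nabla_ym=t\Omega . \tag{3}$$

The Brascamp–Lieb inequality gives

$$\Omega\le t^{-1}I,\qquad var_t\big(\|X-m\|^2\big)\le4t^{-1}tr\,\Omega . \tag{4}$$

For fixed $t>0$, the mean $m$ is thus Lipschitz in $y$, and the centered moments of the log-concave law $\mu_{t,y}$ are bounded in $y$. This justifies the Gaussian integrations by parts below. Since $V$ is increasing, we also have

$$J(t')-J(t)\ge\tfrac12V(t)\log(t'/t),\qquad 0<t\le t'. \tag{5}$$

The weights are governed by one monotone function, which we now define. Fix $y$ and let $G(x)=\mu(W_y\le x)$. This distribution function is continuous. It is log-concave by Prékopa's theorem, because $\{(z,x):W_y(z)\le x\}$ is convex. Let $Q$ be its inverse on $(0,1)$. Then $s\mapsto Q(e^{-s})$ is convex and strictly decreasing, and we denote its right derivative by $-1/\beta(e^{-s})$.

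The function $\beta=\beta_y$ is positive and nonincreasing on $(0,1)$, and $Q(v)-Q(u)=\int_u^v dz/(z\beta(z))$. Hence

$$(u/v)^{1/\beta(v)}\le e^{-(Q(v)-Q(u))}\le(u/v)^{1/\beta(u)},\qquad 0<u<v<1. \tag{6}$$

The first lemma shows that $\beta$ is essentially the inverse of $K_y$. It takes the place of the moderate deviation expansions in [4].

**Lemma A.1.** *For all $y$, $0<u<1$ and $0<\eta\le1$,*

$$K_y\Big(\frac{\beta(u)}{1+\eta}\Big)-\frac3\eta\le\log\frac1u\le K_y\big((1+\eta)\beta(u)\big)+\frac3\eta .$$

*Proof.* Under $\mu$, the variable $S=-\log G(W_y)$ is standard exponential. Under $\mu_{t,y}$ it has density $f(s)\propto\exp(-s-tQ(e^{-s}))$, so that $(\log f)'=t/\beta(e^{-s})-1$ almost everywhere. The likelihood ratio is a function of $S$, and therefore $K_y(t)=\int f(s)\log(f(s)e^s)\,ds$. Put $s_0=\log(1/u)$.

First let $t=\beta(u)/(1+\eta)$. For $s>s_0$ we have $(\log f)'\le-\eta/2$, so $\int_s^\infty f\le2f(s)/\eta$. Integrating over $s>s_0$ gives $\int(s-s_0)_+f\le2/\eta$. Also $(\log f)'\ge-1$ everywhere, so $f(s)\le\int_s^\infty f\le1$. Hence $K_y(t)\le\int sf\le s_0+2/\eta$.

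Now let $t=(1+\eta)\beta(u)$. For $s<s_0$ we have $(\log f)'\ge\eta$, and in the same way $\int(s_0-s)_+f\le1/\eta$. Apply the variational inequality with $g=-2(s_0-S)_+$. Since $\int e^gd\mu\le2e^{-s_0}$, we get $K_y(t)\ge s_0-\log2-2/\eta$. $\square$

The next two lemmas compare $K$ with $J$. The first is an entropic small-ball estimate. The connection between small-ball estimates and slicing is well known; see [6].

**Lemma A.2.** *There are universal constants $c_0\in(0,1)$ and $C_0>0$ with the following properties. For every law $\nu$ with finite second moments and every $r>0$,*

$$D(\nu\|\mu)+\frac r2\,tr\,cov(\nu)\ge J(c_0r). \tag{7}$$

*Moreover, $K_y(t)\ge J(t)-C_0V(t)$ for all $y$ and all $t>0$.*

*Proof.* We may assume that $D(\nu\|\mu)<\infty$. Let $v_j>0$ be the variance of the $j$th coordinate under $\nu$, and project on the first $k$ coordinates. The projection of $\mu$ has density at most $L^k\prod_{j\le k}a_j^{-1/2}$. The projection of $\nu$ has entropy at most $\frac12\sum_{j\le k}\log(2\pi ev_j)$. Projection does not increase $D$, so with $c_0=1/(2\pi eL^2)$,

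$$2D(\nu\|\mu)\ge\sum_{j\le k}\log(c_0a_j/v_j),\qquad k=0,\dots,d. \tag{8}$$

Let $x_j=c_0ra_j$ and $p_j=x_j/(1+x_j)$. Since $1\ge p_1\ge\dots\ge p_d\ge0$, a convex combination of the inequalities (8) gives $2D(\nu\|\mu)\ge\sum_jp_j\log(x_j/(rv_j))$. Minimizing over $v_j$, we find

$$p_j\log\frac{x_j}{rv_j}+rv_j\ge p_j\big(\log(1+x_j)+1\big)\ge\log(1+x_j).$$

The last step is equivalent to $x_j\ge\log(1+x_j)$. Summing over $j$ proves (7).

For the second claim, take $\nu=\mu_{t,y}$, so that $v_j\le1/t$ by (4). Let $k$ be the number of $j$ with $ta_j\ge1$. Then $k\le2V(t)$, and

$$2J(t)-\sum_{j\le k}\log(ta_j)\le\sum_{j=1}^d\min(ta_j,1)\le2V(t).$$

Now (8) gives the claim with $C_0=1+\log(1/c_0)$. $\square$

Let $\bar K(t)=E(K_Y(t)\mid X_0)$.

**Lemma A.3.** *For $0<t<1$ we have $EK_Y(t)\le J(t)+V(t)$. Consequently, for $M>0$,*

$$P\big(K_Y(t)>J(e^{2M}t)\big)\le(1+C_0)/M,$$

*and the same bound holds with $\bar K(t)$ in place of $K_Y(t)$.*

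*Proof.* Convexity of $\Lambda_y$ gives $\Lambda_y'(t)\le(\Lambda_y(1)-\Lambda_y(t))/(1-t)$, and hence

$$K_y(t)\le\frac{t\Lambda_y(1)-\Lambda_y(t)}{1-t}. \tag{9}$$

Let $\tilde Y=Y+(1/t-1)^{1/2}\varepsilon'$, where $\varepsilon'$ is an independent standard Gaussian vector. The law of $X_0$ given $\tilde Y$ is $\mu_{t,\tilde Y}$; let $m$ and $\Omega$ refer to this measure. Let $\mathcal I(t)=ED(\mu_{t,\tilde Y}\|\mu)$ be the mutual information between $X_0$ and $\tilde Y$. Put $q=E\,tr\,\Omega=E\|m-X_0\|^2$.

Integration by parts and (3) give $E\langle m,\varepsilon\rangle=tq$, so $E\|m-Y\|^2=(1-2t)q+d$. The variational inequality with $\nu=\mu_{t,\tilde Y}$ and $g=-tW_Y$ now yields

$$-E\Lambda_Y(t)\le\mathcal I(t)+\frac t2\big(q+E\|m-Y\|^2\big)=\mathcal I(t)+t(1-t)q+\frac{td}2 .$$

At $t=1$ there is equality, so $-E\Lambda_Y(1)=\mathcal I(1)+d/2$. Since $\mathcal I(1)\ge\mathcal I(t)$, inequality (9) gives $EK_Y(t)\le\mathcal I(t)+tq$. The Gaussian law maximizes entropy for a given covariance, so $\mathcal I(t)\le J(t)$. Comparison with the best linear estimator of $X_0$ gives $tq\le V(t)$. This proves the first claim.

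By Lemma A.2, the variable $K_Y(t)-J(t)+C_0V(t)$ is nonnegative, and its mean is at most $(1+C_0)V(t)$. The same is true with $\bar K(t)$. Apply Markov's inequality, noting that $J(e^{2M}t)\ge J(t)+MV(t)$ by (5). $\square$

The next lemma shows that, at the cost of changing $t$, the fluctuations of $K_Y$ due to the noise do not depend on the dimension. Its proof integrates a differential inequality along a path, in the manner of Li and Yau [16], and then applies Marton's transportation argument [17].

**Lemma A.4.** *Let $0<t<t'$ and $\Delta=1/t-1/t'$. For all $x\ge0$,*

$$P\big(K_Y(t')\le\bar K(t)-x\mid X_0\big)\le e^{-2\Delta x},\qquad P\big(K_Y(t)\ge\bar K(t')+x\mid X_0\big)\le e^{-2\Delta x}.$$

*Proof.* By (3), (4) and the Cauchy–Schwarz inequality,

$$\|\nabla_yK\|^2\le t^3\sigma^2=t^2\partial_tK .$$

Join $(y,t)$ to $(y',t')$ by the path $y_s=y+s(y'-y)$, $1/t_s=1/t-s\Delta$, for $0\le s\le1$. Along this path,

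$$\frac{d}{ds}K_{y_s}(t_s)\ge\Delta\|\nabla_yK\|^2-\|\nabla_yK\|\,\|y'-y\|\ge-\frac{\|y'-y\|^2}{4\Delta}.$$

Therefore

$$K_y(t)\le K_{y'}(t')+\|y-y'\|^2/(4\Delta). \tag{10}$$

Fix $X_0$, and suppose that the first event has probability $p>0$. Let $\varepsilon'$ have the law of $\varepsilon$ conditioned on that event. By Talagrand's inequality there is a coupling with $E\|\varepsilon-\varepsilon'\|^2\le2\log(1/p)$. Take expectations in (10) with $y=X_0+\varepsilon$ and $y'=X_0+\varepsilon'$. This gives $x\le\log(1/p)/(2\Delta)$, which is the first bound. For the second, condition on the second event and exchange the roles of $\varepsilon$ and $\varepsilon'$. $\square$

The last lemma shows that the noise forces $\bar K$ to grow, whatever the true state. Put $\vartheta(t)=J^{-1}(\bar K(t))$.

**Lemma A.5.** *There is a universal $c_1\in(0,1)$ such that, for every value of $X_0$,*

$$\vartheta(t')-\vartheta(t)\ge c_1(t'^2-t^2),\qquad 0\le t\le t'\le1 .$$

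*In particular, $\bar K(t)\ge J(c_1t^2)$ for $t\le1$.*

*Proof.* Fix $X_0$ and $0<t\le1$, and let $E$ denote expectation over $\varepsilon$ only. With all quantities evaluated at $y=X_0+\varepsilon$, set

$$A_1=E\,tr\,\Omega,\qquad A_2=E\langle\varepsilon,\Omega\varepsilon\rangle,\qquad A_3=E\sigma^2 .$$

We first show that $A_3\ge A_1/20$. Since $\partial\Omega_{ij}/\partial y_i=t\,cov_t((X_i-m_i)^2,X_j)$, integration by parts and (4) give

$$A_2=A_1+tE\,cov_t\big(\|X-m\|^2,\langle\varepsilon,X\rangle\big)\le A_1+2\sqrt{tA_1A_2}.$$

Thus $\sqrt{A_2}\le(1+\sqrt2)\sqrt{A_1}$. Next,

$$\operatorname{div}_y\,cov_t(X,W_y)=-tr\,\Omega+t\,cov_t\big(\|X-m\|^2,W_y\big).$$

A second integration by parts therefore gives

$$A_1=tE\,cov_t\big(\|X-m\|^2,W_y\big)-E\,cov_t\big(\langle\varepsilon,X\rangle,W_y\big)\le\sqrt{A_3}\,\big(2\sqrt{tA_1}+\sqrt{A_2}\big).$$

Hence $A_1\le(3+\sqrt2)^2A_3\le20A_3$.

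Write $\vartheta=\vartheta(t)$. Apply (7) to $\nu=\mu_{t,y}$ with $r=e\vartheta/c_0$, and average over $\varepsilon$. By (5),

$$\frac{e\vartheta}{2c_0}A_1\ge J(e\vartheta)-J(\vartheta)\ge\tfrac12V(\vartheta)=\vartheta J'(\vartheta).$$

By (3) and Tonelli's theorem, $\bar K$ is absolutely continuous with $\bar K'(t)=tA_3$ almost everywhere. So, for almost every $t$,

$$J'(\vartheta)\,\vartheta'(t)=tA_3\ge\frac{tA_1}{20}\ge\frac{c_0t}{10e}J'(\vartheta).$$

Dividing by $J'(\vartheta)$ and integrating proves the lemma with $c_1=c_0/(20e)$. $\square$

We now turn to the propositions. Take $G$, $Q$ and $\beta$ at $y=Y$, and let $U_1<\dots<U_n$ be the ordered values of $G(W_Y(X_i))$. These are uniform order statistics, independent of $Y$, and

$$T=\sum_{\ell=2}^ne^{-(Q(U_\ell)-Q(U_1))}.$$

Let $R(u)=\int_u^1e^{-(Q(v)-Q(u))}dv$, and let $\psi(b)=b/(1-b)$. Given $U_1=u$, the other $n-1$ values are i.i.d. uniform on $(u,1)$. Together with (6), this gives

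$$E(T\mid Y,U_1=u)=\frac{n-1}{1-u}R(u),\qquad R(u)\le u\,\psi(\beta(u))\quad\text{if }\beta(u)<1. \tag{11}$$

Recall that $U_1$ has density $n(1-u)^{n-1}$ and $U_2$ has density $n(n-1)u(1-u)^{n-2}$.

*Proof of Proposition 3.1.* We begin with the upper bound. For $0<b\le1$, $0<u<1$ and $x=\min(nu,1)$, we claim that

$$P(\beta(u)>b)\le\frac{C\theta}{b^2x^2}. \tag{12}$$

Since $\beta$ is nonincreasing, we may assume that $u\le1/n$. Put $t=b/4$. We may also assume that $c_1t^2\ge\theta$, since otherwise (12) is trivial for large $C$.

If $\beta(u)>b$, Lemma A.1 with $\eta=1$ gives $K_Y(2t)\le\log(1/u)+3$. Apply Lemma A.4 with $t'=2t$, so that $2\Delta=1/t\ge2$, and then Lemma A.5. We obtain

$$P(\beta(u)>b)\le\exp\big\{-2\big(J(c_1t^2)-\log(1/u)-3\big)\big\}=\frac{e^6}{u^2\det(I+c_1t^2\Sigma)} .$$

Now (2) proves (12). Integrating (12) over $b$ gives $E\min(\beta(u),1)\le C\sqrt\theta/x$.

We have $1-w_{(n)}\le\min(T,1)$. Use (11) when $\beta(U_1)\le1/2$, and the bound $1$ otherwise. This gives

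$$E(1-w_{(n)})\le2\int_0^1n(n-1)u(1-u)^{n-2}E\min(\beta(u),1)\,du+\int_0^1n(1-u)^{n-1}P\big(\beta(u)>\tfrac12\big)\,du .$$

Since $u/x\le u+1/n$, the first term is at most $C\sqrt\theta$. Splitting the second at $u=1/n$ and using (12), we bound it by

$$\int_0^1\min(1,C\theta/z^2)\,dz+\min(1,C\theta)\le C\sqrt\theta .$$

For the lower bound, (6) gives

$$1-w_{(n)}=\frac T{1+T}\ge\frac12(U_1/U_2)^{1/\beta(U_2)}.$$

The ratio $U_1/U_2$ is uniform and independent of $(U_2,Y)$, so

$$E(1-w_{(n)})\ge\frac12E\,\frac{\beta(U_2)}{1+\beta(U_2)}. \tag{13}$$

Let $M=2(1+C_0)$ and $t=\min(e^{-2M}\theta,1/2)$. By Lemma A.3 and (1), we have $K_Y(t)\le\log n$ with probability at least $1/2$. Put $u=e^{-4}/n$. Lemma A.1 gives $K_Y(2\beta(u))\ge\log n+1$, so $\beta(u)>t/2$ on this event. Independently of $Y$,

$$P(U_2\le u)\ge\binom n2u^2(1-u)^{n-2}\ge c .$$

Thus $\beta(U_2)>t/2$ with probability at least $c/2$, and (13) completes the proof. $\square$

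*Proof of Proposition 3.3.* We first show that

$$K_Y(t')-K_Y(t)\xrightarrow{P}\infty\qquad\text{for all fixed }0<t<t'<1. \tag{14}$$

Choose $t<t_1<t_2<t'$. By Lemma A.4, the left side is at least $\bar K(t_2)-\bar K(t_1)-O_P(1)$. By (5) and Lemma A.5,

$$\bar K(t_2)-\bar K(t_1)\ge\frac12V(c_1t_1^2)\log\Big(1+\frac{c_1(t_2^2-t_1^2)}{\vartheta(t_1)}\Big).$$

Here $V(c_1t_1^2)\ge c_1t_1^2V(1)\to\infty$, and $\vartheta(t_1)=O_P(1)$ by Lemma A.3. This proves (14).

Every subsequence has a further subsequence along which (14) holds almost surely for all rational $t,t'$, and hence, by monotonicity, for all $t,t'$. It therefore suffices to treat a deterministic sequence of observations $y$ for which the divergence in (14) holds and $\min(\alpha,1)\to b\in[0,1]$.

Suppose that $b<1$, and take $b<t<t'<1$. Eventually $\log n\le K_y(t)$, so $K_y(t')-\log n\to\infty$. The left inequality of Lemma A.1 then gives $\beta(x/n)\le(1+\eta)t'$ eventually, for each fixed $x>0$ and $\eta$. Hence $\limsup\beta(x/n)\le b$.

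Suppose that $b>0$, and take $0<t<t'<b$. Then $\log n-K_y(t)\to\infty$, and in particular $n\to\infty$. The right inequality of Lemma A.1 gives $\liminf\beta(x/n)\ge b$ for each fixed $x>0$.

Realize the order statistics as $U_\ell=\Gamma_\ell/\Gamma_{n+1}$. Almost surely $\inf_n nU_1>0$, and $nU_\ell\to\Gamma_\ell$ if $n\to\infty$. By (6), the ratios $r_\ell=w_{(n-\ell+1)}/w_{(n)}$ satisfy

$$(\Gamma_1/\Gamma_\ell)^{1/\beta(U_\ell)}\le r_\ell\le(\Gamma_1/\Gamma_\ell)^{1/\beta(U_1)},\qquad \ell\le n .$$

Recall that $\Gamma_\ell\sim\ell$ almost surely. There are three cases.

- If $b=0$, then $\beta(U_1)\to0$, and $T\to0$ by dominated convergence.
- If $0<b<1$, then $r_\ell\to(\Gamma_1/\Gamma_\ell)^{1/b}$ for each $\ell$. The sum $\sum_\ell r_\ell$ converges to the corresponding series by dominated convergence.
- If $b=1$, Fatou's lemma gives $\liminf T\ge\sum_{\ell\ge2}\Gamma_1/\Gamma_\ell=\infty$.

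In each case $\mathcal L_y\to PD(b)$. The same three arguments show that $b\mapsto PD(b)$ is continuous on $[0,1]$, which completes the proof. $\square$

*Proof of Proposition 4.1.* Let $\zeta_j=Y_j/\sqrt{1+a_j}$, which are i.i.d. $N(0,1)$, and put

$$\omega_j(t)=\frac{t^2a_j(1+a_j)}{(1+ta_j)^2}.$$

The function $\omega_j(t)$ increases in $t$, the ratio $\omega_j(t)/t^2$ decreases, and $\omega_j(1)=a_j/(1+a_j)$. The measure $\mu_{t,Y}$ is the product of the laws $N(ta_jY_j/(1+ta_j),\,a_j/(1+ta_j))$. It follows that

$$K_Y(t)=\kappa(t)+\frac12\sum_j\omega_j(t)(\zeta_j^2-1),\qquad tK_Y'(t)=\sum_j\omega_j(t)\Big[\frac{a_j}{2(1+a_j)}+\frac{\zeta_j^2}{1+ta_j}\Big]. \tag{15}$$

(i) For $t\le1$, (15) gives $var\,K_Y(t)\le V(1)/2$ and

$$t\kappa'(t)\ge\tfrac12\sum_j\omega_j(t)\ge\tfrac12t^2V(1).$$

Fix $0<t<t'\le1$. By Chebyshev's inequality, $K_Y(t)<\kappa(t')$ and $K_Y(t')>\kappa(t)$ with probability tending to one. On this event, $\alpha_0\ge t'$ implies $\alpha>t$, and $\alpha_0\le t$ implies $\alpha<t'$. Applying this to consecutive points of a fine grid proves (i).

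(ii) For $t\le1$, the bracket in (15) is at least $\frac12\min(1,\zeta_j^2)$, and $E\min(1,\zeta_j^2)>1/2$. Also $\omega_j(t)\ge\omega_j(\alpha_0)/4$ for $t\ge\alpha_0/2$, while $\omega_j(\alpha_0)\le1$ and $\sum_j\omega_j(\alpha_0)=N$. By Chebyshev's inequality, with probability tending to one,

$$|K_Y(\alpha_0)-\log n|\le N^{2/3},\qquad tK_Y'(t)\ge N/16\quad\text{for all }t\in[\alpha_0/2,1]. \tag{16}$$

In particular $n\to\infty$. We work on this event, conditionally on $Y$. By (11),

$$E(T\mid Y)=\int_0^1n(n-1)(1-u)^{n-2}R(u)\,du. \tag{17}$$

Fix $\eta\in(0,1)$ so small that eventually $b_1:=(1+\eta)^2\alpha_0\le b_2:=1-\eta$. Put

$$\delta=\exp\Big(\frac3\eta+N^{2/3}-\frac N{16}\log(1+\eta)\Big),$$

which tends to $0$. For $N\ge32$ and $b_1\le b\le b_2$, Lemma A.1 and (16) show that

$$\beta(u)\ge b\quad\text{implies}\quad nu\le\delta(b_1/b)^2. \tag{18}$$

Thus $u_*=2\delta b_1/(nb_2)$ satisfies $\beta(u_*)<b_2$. For $u\le u_*$ we then have $R(u)\le u_*+R(u_*)\le u_*/\eta$. For $u>u_*$ we use (11). Since $P(U_2\le u)\le nu$, (17) and (18) give

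$$\begin{aligned}
E(T\mid Y)&\le\frac{(nu_*)^2}\eta+\psi(b_1)+\int_{b_1}^{b_2}\psi'(b)\,P(\beta(U_2)\ge b\mid Y)\,db\\
&\le\frac{(nu_*)^2}\eta+\psi(b_1)+\frac{\delta b_1}{\eta^2}=\psi(b_1)+o(\alpha_0).
\end{aligned}$$

For the reverse bound, let $b_3=\alpha_0/(1+\eta)^2$ and fix $M>1$. If $\beta(M^2/n)<b_3$, then Lemma A.1 and (16) give $-2\log M\le\log\delta$, which eventually fails. So eventually $\beta(M^2/n)\ge b_3$. For $u\le M/n$, (6) then gives

$$R(u)\ge\int_u^{Mu}(u/v)^{1/b_3}dv\ge u\,\psi(b_3)(1-M^{-\eta}).$$

By (17),

$$E(T\mid Y)\ge P(U_2\le M/n)\,(1-M^{-\eta})\,\psi(b_3),$$

and the probability tends to $1-(1+M)e^{-M}$. Let $M\to\infty$ and then $\eta\to0$. Since $\alpha_0$ stays away from $1$, the ratios $\psi(b_1)/\psi(\alpha_0)$ and $\psi(b_3)/\psi(\alpha_0)$ tend to $1$ uniformly as $\eta\to0$. This proves (ii). $\square$

*Proof of Proposition 4.2.* Taking expectations in (15) gives

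$$(1+ta_1)^{-3}\,t\tau^2\le\kappa'(t)\le t\tau^2 .$$

Hence $\kappa(t)\sim t^2\tau^2/2$ whenever $ta_1\to0$. Under the hypothesis, it follows that $\alpha_0\sim\sqrt{2\log n}/\tau$ and $(1+a_1)\alpha_0\to0$. Moreover,

$$N\ge\frac{2\alpha_0^2\tau^2}{3(1+\alpha_0a_1)^2}\to\infty .$$

The result now follows from Proposition 4.1(ii). $\square$
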